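# Capture of a second electron in a quantum dot: The highest attainable probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an electron incident along a quantum wire on a dot which already holds one electron, and ask how probable capture by spontaneous emission can be made. Doubly excited states are known to increase this probability, but the increase has been estimated only for particular dots and only by the golden rule. Solving a Lindblad equation to all orders in the emission rate, we derive a sum rule for the capture probability which holds for every static potential. For photons, its constant depends only on the speed of light and the number of bound states, and it cannot be improved. In the limit of weak radiative coupling we find the highest probability of capture into the ground state for an arbitrary wave packet. We also construct potentials which approach it, with the Coulomb interaction fully included. For a flat energy distribution of width $\Delta$ the optimum is $1-\exp(-2\pi\Gamma_0/\Delta)$, where $\Gamma_0$ is the radiative width of the center-of-mass mode of a parabolic dot. Capture can thus be made almost certain, whereas a mirror symmetric dot never exceeds $1/2$.

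## I. Introduction

The potential which defines a quantum dot is, to a large extent, at the disposal of the experimenter. For any process in such a system one may therefore ask both how probable it is in a given dot and how probable it can become in the best possible one. Here we answer the second question for the capture of an electron by a dot which is already occupied.

This process was discussed in Ref. [1] in connection with Auger relaxation. Selstø [2] resolved the two-electron collision in a quantum wire numerically. He found that doubly excited states produce peaks in reflection and in capture by spontaneous emission, and suggested using them to populate dots. His capture probabilities are golden rule estimates for two Gaussian wells, and he mentions a master equation as a possible refinement. Two-electron resonances also enhance Coulombic capture in double dots, where a probability of 20% has been reported [3]. In that process, however, the target electron is ejected, so the number of bound electrons does not grow. In atomic physics, recombination has long been treated beyond the golden rule, see, e.g., Refs. [4,5]. These theories give the probability for a given system. To our knowledge, its maximum over all confining potentials has not been determined.

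Our tools come from network theory. Bode and Fano showed that broadband absorption is limited by an integral of the logarithm of the reflection coefficient [6], and Darlington showed how a prescribed response is synthesized [7]. Related limits are known for absorbing layers [8] and, most recently, for small particles [9] and for multiresonator quantum memories [10], where the flat-band limit is proven to be sharp. Optimization under such constraints is familiar from communication theory [11]. Critical coupling, and the 50% limit for a symmetric resonator, are familiar from optics [12].

In those works the limit is set by a parameter of the device, such as its size or a given decay rate. In our problem all resonances and all their widths change with the potential. The present work makes two contributions. First, we show that the capture of an interacting electron obeys a logarithmic sum rule in which the potential enters only through the number of bound states. Second, we show that ordinary local potentials exhaust this sum rule. Together these results determine the optimum.

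We use effective atomic units, $\hbar=m^*=e=1/(4\pi\varepsilon_r\varepsilon_0)=1$. In GaAs the energy unit is about 11 meV, and the speed of light in the material is $c\approx 490$.

Section II contains the model and the derivations. The results are stated and discussed in Sec. III, and Sec. IV concludes.

## II. Theoretical framework

We first express the capture probability through a matrix which is analytic in the energy, and use this to bound it. We then determine which line shapes a chain of levels can produce, and finally build such a chain from a potential.

### A. Effective potentials

As in Ref. [2], the transverse motion is frozen and

$$
H=\sum_{i=1}^2\Big[-\frac12\frac{\partial^2}{\partial x_i^2}+V(x_i)\Big]+W(x_1-x_2),\qquad W(x)=\frac{1}{\sqrt{x^2+(l\delta)^2}},\tag{1}
$$

where $l\delta$ is set by the width of the wire. The static potential $V$ is arbitrary, and it may contain hard walls and $\delta$-barriers.

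We work in one spin sector. Let it have a finite number $n_b\ge1$ of bound states $\Phi_b$ below the continuum, with energies $E_0\le E_1\le\dots$, and let $Q$ project onto their orthogonal complement. The energy normalized incoming scattering states of $H$ are called $\Psi_{E,\nu}$. For $\nu=\mathrm L,\mathrm R$, the projectile arrives from the left or right, and the target is in the one-particle ground state, of energy $\varepsilon_{\rm gs}$. Other values of $\nu$ label any further open channels.

With $X=x_1+x_2$, the Thomas–Reiche–Kuhn sum rule reads $\langle\Phi_b|X(H-E_b)X|\Phi_b\rangle=1$. Its continuum part is

$$
S_b\equiv\langle\Phi_b|XQ(H-E_b)X|\Phi_b\rangle=1-\sum_{b'}(E_{b'}-E_b)\,|\langle\Phi_{b'}|X|\Phi_b\rangle|^2 .
$$

The terms of the last sum are non-negative for $b=0$, and they are antisymmetric in $b$ and $b'$. Hence

$$
S_0\le1,\qquad \sum_bS_b=n_b .\tag{2}
$$

### B. Decay by spontaneous emission

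Photon emission is described by the Lindblad equation

$$
\dot\rho=-i[H,\rho]+C\rho C^\dagger-\tfrac12\{C^\dagger C,\rho\},\qquad C=\sum_b|\Phi_b\rangle\langle\ell_b|,\tag{3}
$$

with

$$
|\ell_b\rangle=\sqrt{\gamma(H-E_b)}\;QX|\Phi_b\rangle,\qquad\gamma(\omega)=2\tau\omega^3,\qquad\tau=\frac{2}{3c^3}.\tag{4}
$$

We set $\gamma=0$ above a cutoff $\omega_c$, which exceeds all frequencies of interest.

This is the weak-coupling jump operator of Ref. [13], restricted to free–bound transitions. It reproduces the golden rule rate at every energy and does not require resolved resonances. As in Ref. [2], capture means emission of a single quantum into the vacuum, and the Lamb shift is neglected.

For phonons there is one operator $C$ for each wave number along the wire, with $X$ and $\gamma$ replaced accordingly. The derivation up to Eq. (12) holds for any finite set of vectors $\ell_b$ in the range of $Q$, so it covers this case too.

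### C. Resolving the dynamics

Let $L\psi$ be the column vector with entries $\langle\ell_b|\psi\rangle$. According to Eq. (3), the unbound part of the state remains pure and obeys $i\dot\psi=(H-\frac i2L^\dagger L)\psi$. The capture rate is $\|L\psi\|^2$. For a packet incident in channel $\nu$ with amplitude $a(E)$,

$$
\psi(t)=\int dE\,a(E)e^{-iEt}\Psi_{E,\nu}-\frac12\int_0^\infty dt'\,e^{-iHt'}L^\dagger L\,\psi(t-t').\tag{5}
$$

We introduce the matrices

$$
M(z)=L(H-z)^{-1}L^\dagger,\qquad G=\Big(1-\frac i2M\Big)^{-1},\qquad\theta=2G-1=\frac{1+iM/2}{1-iM/2}.\tag{6}
$$

Real arguments are approached from above. For $\mathrm{Im}\,z>0$ we have $\mathrm{Im}\,M\equiv(M-M^\dagger)/2i\ge0$, so $G$ is analytic there and $\|G\|\le1$.

We apply $L$ to Eq. (5) and take the Fourier transform. This gives $L\psi(t)=\int dE\,a(E)e^{-iEt}\,G(E)L\Psi_{E,\nu}$. By Parseval's identity, the capture probability of the packet is

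$$
\overline P=\int dE\,p(E)P_\nu(E),\qquad P_\nu=\|w_\nu\|^2,\qquad w_\nu=\sqrt{2\pi}\,GL\Psi_{E,\nu},\tag{7}
$$

where $p=|a|^2$. The probability of capture into the ground state is $P_\nu^{(0)}=|(w_\nu)_0|^2$. The golden rule corresponds to setting $G=1$.

The matrix $\theta$ is the characteristic function of the non-Hermitian Hamiltonian [14]. Multiplying out, we find

$$
1-\theta\theta^\dagger=2G(\mathrm{Im}\,M)G^\dagger .\tag{8}
$$

Thus $\|\theta\|\le1$ in the upper half plane. On the real axis, $\mathrm{Im}\,M=\pi\sum_\nu(L\Psi_{E,\nu})(L\Psi_{E,\nu})^\dagger$, so the right-hand side of Eq. (8) equals $\sum_\nu w_\nu w_\nu^\dagger$. It follows that

$$
0\le\theta\theta^\dagger\le1-w_{\rm L}w_{\rm L}^\dagger-w_{\rm R}w_{\rm R}^\dagger .
$$

The determinant of the last matrix is $(1-P_{\rm L})(1-P_{\rm R})-|w_{\rm L}^\dagger w_{\rm R}|^2$. Taking determinants and diagonal elements, respectively, we get

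$$
|\det\theta|^2\le(1-P_{\rm L})(1-P_{\rm R}),\qquad(\theta\theta^\dagger)_{00}\le1-P^{(0)}_{\rm L}-P^{(0)}_{\rm R}.\tag{9}
$$

### D. Analytic structure

Let $F$ be analytic with $|F|\le1$ in the upper half plane. Suppose that it is also analytic at $E_0$, with $F(E_0)=1$ and $F'(E_0)=i\beta$, $\beta$ real. The Poisson–Jensen inequality for bounded analytic functions [15] states that

$$
\ln|F(E_0+i\eta)|^2\le\frac\eta\pi\int dE\,\frac{\ln|F(E)|^2}{(E-E_0)^2+\eta^2}.
$$

The left-hand side is $-2\beta\eta+O(\eta^2)$. We divide by $\eta$ and let $\eta\to0$. By monotone convergence,

$$
\int dE\,\frac{-\ln|F(E)|^2}{(E-E_0)^2}\le2\pi\beta .\tag{10}
$$

Since $E_0$ lies below the spectrum of $H$ on the range of $Q$, the matrix $M$ is analytic and Hermitian at $E_0$, and $\theta(E_0)$ is unitary. At this point $\theta'=iGM'G$ and $G\theta^\dagger=G^\dagger$, so that

$$
\theta'\theta^\dagger=iGM'G^\dagger,\qquad M'=L(H-E_0)^{-2}L^\dagger .
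$$

We apply Eq. (10) to the two functions

$$
F(z)=\det[\theta(z)\theta(E_0)^\dagger],\qquad F_0(z)=[\theta(z)\theta(E_0)^\dagger]_{00}.\tag{11}
$$

We have $|F|=|\det\theta|$, and $|F_0|^2\le(\theta\theta^\dagger)_{00}$ by the Cauchy–Schwarz inequality. Both moduli are therefore bounded by Eq. (9). The corresponding slopes are

$$
\beta=\mathrm{Tr}\,GM'G^\dagger\le\mathrm{Tr}\,M',\qquad\beta_0=(GM'G^\dagger)_{00},\tag{12}
$$

with all matrices evaluated at $E_0$.

We now specialize to photons. On the range of $Q$ we have $0<H-E_b\le H-E_0$. Equation (4) then gives $M'_{bb}\le2\tau S_b$ and $M_{bb}\le2\tau\omega_cS_b$. By Eq. (2),

$$
\mathrm{Tr}\,M'\le2\tau n_b,\qquad M'_{00}\le2\tau,\qquad\|M\|\le2\tau\omega_cn_b .
$$

Since $\|G-1\|\le\|M\|/2$, the triangle inequality yields $\sqrt{\beta_0}\le\sqrt{M'_{00}}+\frac12\|M\|\sqrt{\mathrm{Tr}\,M'}$. Hence

$$
\beta\le2\tau n_b,\qquad\beta_0\le2\tau\,(1+n_b^{3/2}\tau\omega_c)^2 .\tag{13}
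$$

### E. Line shapes of a chain of levels

Consider levels $j=0,\dots,n$ with energies $e_j$, where $t_j$ couples level $j-1$ to level $j$. Level $0$ has the emission width $\Gamma$, and level $n$ decays into a single lead with the width $\kappa$. Then $P=1-|\theta|^2$ and

$$
M(z)=\cfrac{-\Gamma}{z-e_0-\cfrac{t_1^2}{z-e_1-\cdots-\cfrac{t_n^2}{z-e_n+i\kappa/2}}}.\tag{14}
$$

We need the following form of Darlington's synthesis [7]. *If $\Pi$ is a real polynomial of degree $2n+2$ which exceeds $1$ on the real axis, there is a chain with*

$$
P=\frac1\Pi,\qquad\Gamma=-\frac1{2\pi}\int dE\,\ln\Big(1-\frac1\Pi\Big).\tag{15}
$$

To show this, write $\Pi=A|f_+|^2$ and $\Pi-1=A|f_-|^2$. Here $A>0$, and $f_\pm$ are monic of degree $n+1$ with all zeros in the lower half plane. The function $\theta=f_-/f_+$ satisfies $0<|\theta|<1$ in the closed upper half plane. Poisson's formula for $\ln|\theta|$ gives $\theta=1-i\Gamma/z+O(z^{-2})$, with $\Gamma$ as in Eq. (15). Inverting Eq. (6), we obtain $M=-\Gamma q_1/q_0$ with the monic polynomials

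$$
q_0=\frac{f_++f_-}{2},\qquad q_1=\frac{f_+-f_-}{i\Gamma}.
$$

Since $\theta\ne1$, the polynomial $q_1$ has no zeros in the closed upper half plane. On the real axis, $\mathrm{Im}(q_0q_1^*)=1/(2A\Gamma)$ is a positive constant.

Suppose that a monic pair $q_j,q_{j+1}$, of degrees $n+1-j$ and $n-j$, has these two properties, and let $g=q_j/q_{j+1}$. If $j<n$, then $\mathrm{Im}\,g\propto|q_{j+1}|^{-2}$ is positive and integrable, so

$$
g(z)=z-e_j+\frac1\pi\int dE\,\frac{\mathrm{Im}\,g(E)}{E-z}\equiv z-e_j-t_{j+1}^2\frac{q_{j+2}}{q_{j+1}} .
$$

Here $e_j$ is real, $t_{j+1}^2=\pi^{-1}\int dE\,\mathrm{Im}\,g>0$, and $q_{j+2}$ is monic of degree $n-j-1$. The integral term has a positive imaginary part in the closed upper half plane, so $q_{j+2}$ has no zeros there. Moreover, $\mathrm{Im}(q_{j+1}q_{j+2}^*)=\mathrm{Im}(q_jq_{j+1}^*)/t_{j+1}^2$ on the real axis. The step can therefore be repeated. It ends with $q_{n+1}=1$ and $q_n=z-e_n+i\kappa/2$, $\kappa>0$, which is Eq. (14).

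Next, measure the detuning $s$ in units of $\Gamma$, and let $\Lambda=-\ln(1-P)$. *Every $\Lambda(s)\ge0$ with $\int\Lambda\,ds=2\pi$ is an $L^1$ limit of the line shapes of such chains.*

It suffices to treat a $\Lambda$ which is continuous and positive on $[-Y,Y]$ and zero elsewhere. On this interval, approximate $(e^\Lambda-1)^{-1/2}$ uniformly by a real polynomial $h$, and set $\Pi=1+h^2+(s/Y)^{2k}$. As $k\to\infty$, the function $-\ln(1-1/\Pi)$ converges boundedly to $\ln(1+h^{-2})$ inside the interval. Its integral over the outside is at most $2Y/(2k-1)$. A dilation of $s$, by a factor tending to $1$, makes the area exactly $2\pi$, as Eq. (15) requires.

Since $P$ is bounded and changes by no more than $\Lambda$ does, $\overline P$ converges for every wave packet.

### F. Realizing the chain

We take a singlet state, as in Ref. [2]. With $y_j=-D-j$, let

$$
V(x)=\sum_{j=0}^nu_j\,\delta(x-y_j)+\begin{cases}\infty,&x>D,\\ \omega_0^2x^2/2,&|x|<D,\\ V_j,&y_j<x<y_{j-1},\quad j=1,\dots,n,\\ V_\infty,&x<y_n.\end{cases}\tag{16}
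$$

This is a parabolic dot, connected to the wire through $n$ small wells. We fix a large $D$ and let $\tau\to0$. The barriers then become strong, and we use degenerate perturbation theory in $1/u_j$. The interaction $W$ is not treated as small.

For $u_j=\infty$, the $(x_1,x_2)$ plane splits into rectangles with Dirichlet conditions. The states we need are the following.

**Both electrons in the dot.** For $D\to\infty$ the center of mass separates [16]. Its first excitation, $\Xi_0$, lies $\omega_0$ above $\Phi_0$, and $|\langle\Xi_0|X|\Phi_0\rangle|^2=1/\omega_0$. Its emission width thus tends to

$$
\Gamma_0=2\tau\omega_0^2 .\tag{17}
$$

This level is non-degenerate, except at isolated values of $\omega_0$, which we exclude. Indeed, the singlet excitation energies of the relative motion are analytic in $\omega_0$ and exceed $2\omega_0-W(0)$. For finite $D$ we define $\Xi_0$ as the lowest state which is odd under $(x_1,x_2)\to(-x_2,-x_1)$. It has no nodes in the triangle $x_1+x_2<0$.

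**One electron in the dot and one in well $j$.** The lowest such state, $\Xi_j$, is nodeless and is separated from the next one by a gap. We choose $V_j$ so that $\Xi_j$ is degenerate with $\Xi_0$.

**One electron in the dot and one in the wire.** We choose $V_\infty$ so that the threshold $\varepsilon_{\rm gs}+V_\infty$ lies slightly above $E_0$. At the energy $E_0+\omega_0$, only the elastic channel is then open in this rectangle.

The remaining states leave the dot empty. The lowest level of each well is $E_0+\omega_0-\varepsilon_{\rm gs}-O(1/D)$, which exceeds $V_\infty$. Also, $V_\infty>E_0-\varepsilon_{\rm gs}>\varepsilon_{\rm gs}$ because $W>0$. Consequently $n_b=1$, and all states with an empty dot and an occupied well lie above $E_0+\omega_0$. The channel with both electrons in the wire may be open. It is reached only if the target also crosses every barrier, which is of higher order.

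Now let the $u_j$ be finite. For an eigenfunction $\psi$ of energy $E$, Green's identity on the rectangle of $\Xi_i$ gives

$$
(E-E_{\Xi_i})\langle\Xi_i|\psi\rangle=\frac12\oint\psi\,\partial_n\Xi_i ,
$$

where $\partial_n$ is the outward normal derivative. On a barrier of strength $u$, the value of $\psi$ is $-1/(2u)$ times the sum of its outward derivatives on the two sides. To leading order, neighboring states are thus coupled by

$$
t_j=\frac1{4u_{j-1}}\Big|\int\partial_n\Xi_{j-1}\,\partial_n\Xi_j\Big|,\qquad\kappa=\frac{2\pi}{(4u_n)^2}\Big|\int\partial_n\Xi_n\,\partial_n\Psi_{E,\rm L}\Big|^2 .\tag{18}
$$

The integrals run along the common edges. Those in $t_j$ are nonzero because each normal derivative has a fixed sign there. The one in $\kappa$ is nonzero for large $D$, since both factors then become proportional to the ground state of the target.

Any prescribed ratios $t_j/\Gamma$ and $\kappa/\Gamma$ are therefore obtained with $u_0,\dots,u_{n-1}\propto\tau^{-1}$ and $u_n\propto\tau^{-1/2}$. The barriers also shift the levels, by amounts which vanish with $\tau$. We cancel these shifts and set the $e_j$ by fine tuning the $V_j$ and the curvature of the dot.

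All other discrete levels stay at a finite distance as $\tau\to0$. They cause only level shifts, which are included in this tuning, and relative corrections which vanish with $\tau$. On the energy scale $\Gamma$, the function $M$ therefore converges to Eq. (14). Taking $D$ large brings $\Gamma$ as close to $\Gamma_0$ as we wish.

A variant of the construction has any prescribed number of bound states. Replace the wells by $n_b$ parabolic traps of width $2D$ and frequency $\omega_0$, with their floors raised by about half the charging energy of the dot. With one electron in the dot and one in a trap, the center of mass still separates as $D\to\infty$. Each trap thus contributes a ground state and, $\omega_0$ above it, a level of emission width $\Gamma_0$.

We tune these excited levels to degeneracy and put the threshold slightly above the ground states. Filling or emptying the dot costs a finite energy, so exactly $n_b$ states are bound. Accidental degeneracies are removed by a small common shift of the floors. The excited states are proportional to $X-\langle X\rangle$ times the nodeless ground states, and $X-\langle X\rangle\approx\pm D$ on the barriers. The couplings in Eq. (18) are therefore again nonzero.

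In this chain every level emits, with the same width, into its own final state. The reflection amplitude is then that of the lossless chain, evaluated at $E+i\Gamma_0/2$. If the lossless chain has its resonances at $\mathcal E_k-i\kappa_k/2$, we obtain

$$
1-P=\prod_{k=1}^{n_b}\frac{(E-\mathcal E_k)^2+(\kappa_k-\Gamma_0)^2/4}{(E-\mathcal E_k)^2+(\kappa_k+\Gamma_0)^2/4},\qquad\int\Lambda\,dE=2\pi\sum_k\min(\kappa_k,\Gamma_0).\tag{19}
$$

## III. Results and discussion

Let $\omega=E-E_0$. Equations (9)–(13) show that capture by photon emission obeys, for every potential,

$$
\boxed{\;\int\frac{dE}{\omega^2}\,\ln\frac1{(1-P_{\rm L})(1-P_{\rm R})}\le4\pi\tau n_b=\frac{8\pi n_b}{3c^3}\;}\tag{20}
$$

Capture into the ground state obeys

$$
\int\frac{dE}{\omega^2}\,\ln\frac1{1-P_{\rm L}^{(0)}-P_{\rm R}^{(0)}}\le4\pi\tau\,(1+n_b^{3/2}\tau\omega_c)^2 .\tag{21}
$$

Both inequalities are exact consequences of Eq. (3). They hold for any number of overlapping resonances, and also above the excitation and knockout thresholds. In GaAs, $\tau\approx5.6\times10^{-9}$, so the last factor in Eq. (21) is practically unity.

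The constant in Eq. (20) cannot be lowered for any $n_b$. If the couplings are scaled up until all $\kappa_k\ge\Gamma_0$, Eq. (19) gives the area $2\pi n_b\Gamma_0=4\pi\tau n_b\omega_0^2$, which is the limit.

We now turn to wave packets. Either sum rule implies $\int\Lambda\,dE/\omega^2\le K$ for incidence from one side, where $K$ is its right-hand side. For any $q\ge0$ and $\mu>0$, the function $q(1-e^{-\Lambda})-\mu\Lambda$ is largest at $\Lambda=\ln_+(q/\mu)$, where the subscript denotes the positive part. We use this with $q=p\omega^2$, divide by $\omega^2$ and integrate. The result is

$$
\overline P\le\int dE\,\Big(p-\frac\mu{\omega^2}\Big)_+,\qquad\text{with $\mu$ fixed by}\quad\int\frac{dE}{\omega^2}\ln_+\frac{p\omega^2}{\mu}=K .\tag{22}
$$

For capture into the ground state, this bound is attained as $\tau\to0$. Let the packet have a fixed distribution $\tilde p(s)$ in the variable $s=(\omega-\omega_0)/\Gamma_0$. On any bounded interval of $s$, Eq. (21) becomes $\int\Lambda\,ds\le2\pi$, provided that $n_b^{3/2}\tau\omega_c\to0$. The argument above then bounds $\overline P$ by

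$$
\boxed{\;P_{\max}=\int ds\,(\tilde p-\mu)_+,\qquad\int ds\,\ln_+\frac{\tilde p}{\mu}=2\pi\;}\tag{23}
$$

Conversely, the line shape $\Lambda=\ln_+(\tilde p/\mu)$ has area $2\pi$ and gives exactly $P_{\max}$. By Secs. II E and II F, the potentials of Eq. (16) approach it arbitrarily closely. **Thus $P_{\max}$ is the supremum, over all static potentials, of the probability of capture into the ground state.** For dots with one bound state, it is also the supremum of the total capture probability.

For a flat distribution of width $\Delta$, Eq. (23) gives

$$
P_{\max}=1-e^{-2\pi\Gamma_0/\Delta}.\tag{24}
$$

For a Gaussian distribution with standard deviation $\sigma_E$, it gives

$$
P_{\max}=\mathrm{erf}\Big(\frac\xi{\sqrt2}\Big)-\sqrt{\frac2\pi}\,\xi\,e^{-\xi^2/2},\qquad\xi=\Big(\frac{3\pi\Gamma_0}{\sigma_E}\Big)^{1/3}.\tag{25}
$$

We may compare this with the use of a single resonance, as suggested in Ref. [2]. In a mirror symmetric dot, $P^{(0)}_{\rm L}=P^{(0)}_{\rm R}$, so Eq. (9) limits capture into the ground state to $1/2$. Suppose instead that the wire is closed behind the dot, and that the resonance has the full emission width $\Gamma_0$ and an adjustable escape width $\kappa$. Equation (19) then gives, for the flat distribution,

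$$
\overline P=\frac{4\kappa\Gamma_0}{\Delta(\kappa+\Gamma_0)}\arctan\frac{\Delta}{\kappa+\Gamma_0}.
$$

The table shows the probability that capture into the ground state fails.

| Design | $\Delta=\Gamma_0$ | $\Delta=\Gamma_0/2$ | $\Delta\to0$ |
|---|---|---|---|
| Any symmetric dot | $\ge1/2$ | $\ge1/2$ | $\ge1/2$ |
| One resonance, closed wire, best $\kappa$ | $6.9\times10^{-2}$ | $2.0\times10^{-2}$ | $\Delta^2/(12\Gamma_0^2)$ |
| Optimum, Eq. (24) | $1.9\times10^{-3}$ | $3.5\times10^{-6}$ | $e^{-2\pi\Gamma_0/\Delta}$ |

The sum rule also clarifies the role of doubly excited states. They concentrate a fixed amount of oscillator strength in a narrow energy range. For a packet much wider than $\Gamma_0$, this can never make capture likely.

As an example, take the first dot of Ref. [2]. It is symmetric and has $n_b=2$, $\varepsilon_{\rm gs}=-3.141$ and a resonance at $E=-1.957$. The packet used there has $\sigma_E\approx0.065$ at this energy. Since $E_0>2\varepsilon_{\rm gs}$, the resonance has $\omega<4.33$. With $P\le\Lambda$, Eq. (20) gives

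$$
\overline P\le2\pi\tau n_b\max_E(p\omega^2)<10^{-5}
$$

in GaAs. This holds for every symmetric dot with two bound states and no larger $\omega$, whatever its resonances. We note also that enhanced reflection, which accompanies the capture peaks in Ref. [2], is not needed for efficient capture. At the optimum, reflection is almost absent.

Part of the analysis carries over to phonons. Equation (20) holds with the right-hand side $2\pi\,\mathrm{Tr}\,M'(E_0)$. This is the golden rule probability, summed over all channels and integrated with the weight $\omega^{-2}$. Moreover, $\Xi_0$ may be replaced by any non-degenerate excited level of the closed dot which couples to the first well, including a doubly excited one, with the threshold placed just below it. The chain then reaches Eq. (23) with $\Gamma_0$ replaced by the total emission width of that level, provided this width is small compared with the level spacings. For phonons we do not claim that this is optimal over all potentials.

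The results have some limitations. Time dependent gates and capture by several successive emissions lie outside the model. For $n_b>1$ the constant in Eq. (20) is sharp, but we have not shown that the total capture probability reaches Eq. (22) for every packet. Finally, the construction is asymptotic and assumes full coherence. In GaAs, $\Gamma_0\approx1$ neV for $\omega_0=3$, so the photon optimum is a limit of principle, and the phonon version is the more realistic one.

## IV. Conclusions

We have determined how efficiently an occupied quantum dot can capture a second electron by emitting a photon. For every static potential the capture probability obeys a logarithmic sum rule, whose constant is fixed by the speed of light and the number of bound states and cannot be improved. In the limit of weak radiative coupling, this yields the highest probability of capture into the ground state for any wave packet. The optimum is approached by a parabolic dot which is closed on one side and fed through a chain of wells on the other. With this design, the failure probability for a flat packet falls exponentially with the inverse of its energy width.
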